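\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=100pt]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\oX}{\overline{\mathbf{X}}}
\newcommand{\oM}{\overline{M}}
\newcommand{\hG}{\hat{\mathbb{G}}_{\mathrm{a}}}
\newcommand{\hq}{{\hat{q}}}
\newcommand{\hA}{\hat{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\vp}{\varphi}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sZ}{\mathsf{Z}}

\title[Delta Characters of Anderson Modules]
{Delta Characters of Anderson Modules: Freeness and Optimal Orders of Generators}
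\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 11G09, 14G17, 14L05, 14L15.}
\keywords{Witt vectors, jet spaces, Anderson module, $\delta$-character, Carlitz polylogarithm}

\begin{document}

\begin{abstract}
In this article we study the module $\bX_\infty(E)$ of delta characters of an Anderson module $E$ over a complete discrete valuation ring $R$ with a lift $\phi$ of the $\hq$-power Frobenius. We prove that $\bX_\infty(E)$ is a free $R\{\phi^*\}$-module whose rank $h$ is the number of Jordan blocks of a uniformizer acting on $\mathrm{Lie}(E)$. The module $E$ need not be abelian and its reduction is arbitrary.

For abelian $E$ of rank $r$, Pandit and Saha stated that the generators can be taken of order at most $r-h+1$. We prove this bound when the Jordan blocks have size less than $\hq$, and we show that it is false in general. We replace it by a bound which is logarithmic in the size of the blocks. For $\FF_q[z]$-modules at the prime $(z)$ with $q\geq 4$, the new bound is attained whenever $r\geq 2h-2$.
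\end{abstract}

\maketitle

\section{Introduction}

An abelian variety over a function field of characteristic zero carries additive characters given by differential operators. Manin \cite{Man} used them to prove the Mordell conjecture over such fields. Buium \cite{Bu} found their arithmetic counterpart, in which a lift of Frobenius takes the place of the derivation. His $\delta$-characters are the homomorphisms from the arithmetic jet spaces to the additive group. Pulling back by Frobenius raises their order by one, so they form a module over a twisted polynomial ring. One wants to know whether this module is free of finite rank, and how far up the tower of jet spaces its generators lie.

For abelian schemes these questions are studied in \cite{Bu,BSb,PS3}. The relation with crystalline cohomology is established in \cite{GPS,Pa}. Mishra and Saha \cite{MS} show that the orders of the primitive characters add up to the dimension of the smallest subisocrystal containing the invariant differentials.

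In equal characteristic the role of abelian schemes is played by the modules of Drinfeld \cite{Dr} and Anderson \cite{And}. Borger and Saha \cite{BSa} answered both questions for Drinfeld modules. Pandit and Saha \cite{PS1} took up abelian Anderson modules, and in the sequel \cite{PS2} they attached to such a module a $z$-isocrystal with a Hodge--Pink structure.

The present paper has two aims. The first is to prove freeness without the abelian hypothesis. This brings in vectorial extensions, models with bad reduction, and the other non-abelian modules considered in \cite{Mau}. The second is to find the best bound for the orders of the generators over $R$. That bound involves an invariant which is absent from \cite{PS1}.

We first fix the notation. Let $A$ be the ring of functions on a smooth projective geometrically connected curve over $\FF_q$ which are regular away from a rational point. Let $\fp$ be a maximal ideal of $A$ with residue field $k$ of cardinality $\hq=q^f$, and let $z\in\fp\setminus\fp^2$. The $\fp$-adic completion of $A$ is $\hA=k[[\pi]]$, where $\pi$ is the image of $z$. Let $R$ be a $\pi$-adically complete discrete valuation ring which is a flat $\hA$-algebra, with structure map $\theta$, fraction field $K$ and residue field $l$. Let $\phi$ be an $\hA$-algebra endomorphism of $R$ with $\phi(x)\equiv x^\hq \bmod \pi$.

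Let $(E,\vp)$ be an admissible $A$-module of dimension $d$ over $R$ (Definition \ref{def-adm}). Then $z$ acts on $\mathrm{Lie}(E)$ by $\pi+V$ with $V$ nilpotent, and we put $h=d-\mathrm{rank}(V)$. The jet spaces of $E$ are given by $J^nE(B)=E(W_n(B))$, where $W_n$ denotes the $\pi$-typical Witt vectors of length $n+1$. We set
$$\bX_n(E)=\mathrm{Hom}_A(J^nE,\hG),\qquad \bX_\infty(E)=\varinjlim\bX_n(E),$$
and
$$\kappa(E)=\min\{n\mid \bX_n(E)\text{ generates the $R\{\phi^*\}$-module }\bX_\infty(E)\}.$$

Let $\oM$ be the $A$-motive of the special fibre of $E$ and $\oM_0$ its $z$-power torsion submodule. We define the \emph{height} of $E$ as
$$\rho=\dim_l\,(\oM/\oM_0)\otimes_{A\otimes l}l,$$
and we call $E$ \emph{$\fp$-divisible} if $\oM_0=0$. An abelian module of rank $r$ is $\fp$-divisible and has $\rho=r$. Our first result is the following.

\begin{theorem}\label{thmA}
Let $E$ be any admissible $A$-module over $R$.
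\begin{enumerate}
\item $\bX_\infty(E)$ is a free $R\{\phi^*\}$-module of rank $h$. If $l$ is perfect, it has a basis consisting of characters of order at most $\kappa(E)$.
\item The height $\rho$ is finite, and $\bX_\infty(E)\otimes_RK$ has a $K\{\phi^*\}$-basis whose orders add up to at most $\rho$.
\end{enumerate}
\end{theorem}

In particular the module $\bX_{\mathrm{prim}}(E)=\bX_\infty(E)/R\,\phi^*\bX_\infty(E)$ is free of rank $h$ over $R$. For abelian $E$ this is \cite[Theorem 1.2(1)]{PS1}, on which \cite{PS2} builds.

Now let $w\geq1$ be an integer with $V^w=0$, and put
\begin{equation}\label{def-s}
s=\min\{i\geq0\mid w\leq(\hq-1)\hq^{\,i}\}.
\end{equation}

\begin{theorem}\label{thmB}
Let $E$ be a $\fp$-divisible admissible $A$-module over $R$.
\begin{enumerate}
\item We have $\kappa(E)\leq\rho+(h-1)(s-1)$. In particular $\kappa(E)\leq\rho-h+1$ if $V^{\hq-1}=0$.
\item If $h\geq2$, $s\geq2$ and $\hq\geq4$, then $\kappa(E)\leq\rho+1+(h-1)(s-2)$.
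\end{enumerate}
\end{theorem}

Without $\fp$-divisibility there is no bound in terms of $\rho$, $h$ and $w$ (Remark \ref{rem-nondiv}). Our last result shows that Theorem \ref{thmB} is sharp, already for abelian modules.

\begin{theorem}\label{thmC}
Let $A=\FF_q[z]$, $\fp=(z)$ and $q\geq4$. For $r\geq h\geq1$ and $w\geq1$, let $\kappa_{\max}$ be the largest value of $\kappa(E)$ among the abelian Anderson modules over $R$ of rank $r$ with $d-\mathrm{rank}(V)=h$ and $V^w=0$.
\begin{enumerate}
\item If $h=1$ or $s=0$, then $\kappa_{\max}=r-h+1$.
\item If $h\geq2$ and $s=1$, then $\kappa_{\max}=r$.
\item If $h\geq2$ and $s\geq2$, then
$$r+1+\min(h-1,\,r-h+1)(s-2)\ \leq\ \kappa_{\max}\ \leq\ r+1+(h-1)(s-2).$$
\end{enumerate}
\end{theorem}

The two sides of (3) agree if $r\geq2h-2$ or $s=2$. For $r\leq2h-3$ and $s\geq3$ they have the same order of growth in $w$, but we do not know the exact value.

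According to \cite[Theorem 1.3]{PS1}, every abelian module satisfies $\kappa(E)\leq r-h+1$. Theorem \ref{thmC} shows that this is not correct. For instance, let $q\geq4$, $s\geq1$ and $a=(q-1)q^{s-1}$, and consider the module whose motive has an $R[z]$-basis $x,y$ with
\begin{equation}\label{small-ex}
\tau x=(z-\pi)^2x,\qquad \tau y=(z-\pi)^ay-(z-\pi)x.
\end{equation}
It has $r=h=2$, so $r-h+1=1$, whereas $\kappa(E)=s+1$. We locate the faulty step in Remark \ref{rem-gap}. The corresponding statement over $K$, which is \cite[Theorem 7.2]{PS1}, is unaffected.

To prove the theorems we write a character as a polynomial in $\phi$ applied to the logarithm of $E$. This is done in Section \ref{sec-symb}, and freeness follows in Section \ref{sec-free}. The main new step is in Section \ref{sec-curves}. There we factor the $w$-th Carlitz polylogarithm to show that the integrality of a character can be tested against polynomials in $\phi$ of degree $s$. Section \ref{sec-orders} turns this into a bound for the orders, and Section \ref{sec-ex} contains the examples.

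\section{Anderson modules}

Let $v$ be the valuation of $K$ with $v(\pi)=1$. The valuation of a matrix is the least valuation of its entries. Note that $\pi$ is a uniformizer of $R$. Indeed, as $\phi(\pi)=\pi$, the image under $\phi$ of a uniformizer $\varpi$ is again a uniformizer, and it is congruent to $\varpi^\hq$ modulo $\pi$. If $l$ is perfect, then $R=l[[\pi]]$ and $\phi$ raises the coefficients to the power $\hq$.

A \emph{base extension} is a map $R\to R'$ of $\hA$-algebras commuting with $\phi$, where $R'$ satisfies the same hypotheses as $R$. Such a map is faithfully flat. The completed direct limit of $R$ along $\phi$ has perfect residue field. Hence there is always a base extension whose residue field is algebraically closed.

For an endomorphism $\sigma$ of a ring $B$, we write $B\{\sigma\}$ and $B\{\{\sigma\}\}$ for the twisted polynomials and power series. For $B=R$ or $K$, the series whose coefficients tend to zero form the subring $B\langle\sigma\rangle$. The $q$-th power map is denoted by $\tau$, and $D$ takes the coefficient of $\tau^0$.

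\begin{definition}[{\cite[Section 2]{PS1}}]\label{def-adm}
An admissible $A$-module of dimension $d$ is the $\pi$-formal group $E=\hG^d$ with an $\FF_q$-algebra map $\vp:A\to\Mat_d(R\langle\tau\rangle)$ such that $D\vp(a)-\theta(a)$ is nilpotent for all $a\in A$. It is abelian of rank $r$ if its $A$-motive is locally free of rank $r$.
\end{definition}

Here $\oM$ is the module $l\{\tau\}^d$ of rows, on which $a\in A$ acts by right multiplication by the reduction of $\vp(a)$. The only property of abelian modules used in our upper bounds is that $\oM$ is locally free of rank $r$ over $A\otimes_{\FF_q}l$. The module $E$ is $\fp$-divisible if and only if $\vp(z)$ is surjective on $E(\bar l)$. This property and the numbers $h$ and $\rho$ are unchanged by base extension.

\begin{lemma}\label{lem-Ahat}
The map $\vp$ extends to a ring map $\hA\to\Mat_d(R\{\{\tau\}\})$, and $D\vp(\zeta)=\zeta$ for $\zeta\in k$.
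\end{lemma}

\begin{proof}
For $a\in\fp$ the matrix $D\vp(a)$ is nilpotent modulo $\pi$. So $\vp$ maps a power of $\fp$ into the ideal $(\pi,\tau)$, and it extends by continuity. The matrix $N=D\vp(\zeta)-\zeta$ is nilpotent modulo $\pi$ and satisfies $N^\hq=N$. Therefore $N=0$.
\end{proof}

By a \emph{logarithm} of $E$ we mean a row $\ell\in K\{\{\tau\}\}^d$ with $\ell\,\vp(z)=\pi\ell$. The recursion in the next proof is the one of \cite[Section 3]{PS1}.

\begin{lemma}\label{lem-log}
The map $D$ is a bijection from the logarithms onto $\{c\in K^d\mid cV=0\}$. A logarithm $\ell=\sum B_i\tau^i$ satisfies $v(B_i)\geq v(B_0)-iw$, and $\ell\,\vp(a)=\theta(a)\ell$ for all $a\in\hA$.
\end{lemma}

\begin{proof}
Write $\vp(z)=\sum A_j\tau^j$. The equation for $\ell$ says that $B_0V=0$ and
$$B_i\big(\pi-\pi^{q^i}-V^{(q^i)}\big)=\sum_{j=1}^iB_{i-j}A_j^{(q^{i-j})}\qquad(i\geq1),$$
where an exponent in parentheses is applied to each entry. Since $(V^{(q^i)})^w=0$, the matrix on the left has an inverse of valuation at least $-w$. This proves the bijectivity and the estimate. By Lemma \ref{lem-Ahat} we have $D\vp(\sum\zeta_nz^n)=\sum\zeta_n(\pi+V)^n$. Hence the logarithms $\ell\,\vp(a)$ and $\theta(a)\ell$ have the same image under $D$, and so they are equal.
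\end{proof}

We fix an $R$-basis of $\{c\in R^d\mid cV=0\}$ and let $L=\sum L_i\tau^i$ be the $h\times d$ matrix whose rows are the corresponding logarithms. Then $v(L_i)\geq-iw$, so $L$ converges on $\pi R^d$. The map $L_0:R^d\to R^h$ is surjective.

\section{Symbols of delta characters}\label{sec-symb}

Describing characters by means of the logarithm goes back to Buium \cite{Bu}; see also \cite{BM}. We refer to \cite{BSa} for Witt vectors and jet spaces in equal characteristic. Let $\bx_0,\dots,\bx_n$ be the Witt coordinates of $J^nE$, each a column of $d$ variables, and let
$$\bw_j=\bx_0^{(\hq^j)}+\pi\bx_1^{(\hq^{j-1})}+\dots+\pi^j\bx_j$$
be the ghost components. For a row $\lambda=\sum_j\lambda_j\phi^j\in K\{\phi\}^h$ we define the formal power series
$$\Theta_\lambda=\sum_j\lambda_jL^{\phi^j}(\bw_j).$$
Its linear part is $\sum\pi^j\lambda_jL_0^{\phi^j}\bx_j$, which determines $\lambda$. We call $\lambda$ the \emph{symbol} of $\Theta_\lambda$.

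\begin{lemma}\label{lem-symb}
The elements of $\bX_n(E)$ are the series $\Theta_\lambda$ with $\deg\lambda\leq n$ whose coefficients lie in $R$ and tend to zero. Moreover $\phi^*\Theta_\lambda=\Theta_{\phi\lambda}$.
\end{lemma}

\begin{proof}
The ghost map $J^nE\to\prod_{j\leq n}E^{\phi^j}$ is $A$-linear, and over $K$ it is an invertible polynomial change of coordinates. Hence an $A$-linear formal series over $K$ in $\bx_0,\dots,\bx_n$ is the same as a sum of logarithms of the $E^{\phi^j}$, evaluated at the $\bw_j$. Lemma \ref{lem-log} now gives the first assertion. The second holds because the Frobenius of the jet spaces sends $\bw_j$ to $\bw_{j+1}$.
\end{proof}

From now on we identify a character with its symbol and write
$$\bX=\bX_\infty(E)\subset K\{\phi\}^h,\qquad \bX_n=\bX_n(E),\qquad \bX_K=K\bX,\qquad \oX=\bX/\pi\bX.$$
Each $\bX_n$ is a saturated $R$-submodule of $\bX$. It is finite free over $R$, since a character is determined by its linear part. We write $\oX_n=\bX_n/\pi\bX_n\subset\oX$.

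Reduction modulo $\pi$ embeds $\oX$ in the space of $\FF_q$-linear polynomials over $l$ in $\bx_0,\bx_1,\dots$, on which $\phi$ acts as the $\hq$-th power. Thus
\begin{equation}\label{sub-free}
\oX\text{ is a submodule of a free $l\{\phi\}$-module.}
\end{equation}

\begin{lemma}\label{lem-bc}
For a base extension $R\to R'$ we have $\bX_n(E_{R'})=R'\otimes_R\bX_n(E)$. Consequently $\kappa(E)$ and $\dim_K(K\{\phi\}^h/\bX_K)$ are unchanged by base extension.
\end{lemma}

\begin{proof}
The natural map is injective, as one sees on symbols. Let $e_\alpha\in R'$ lift an $l$-basis of the residue field of $R'$. A character $\Theta$ over $R'$ is uniquely a sum $\sum e_\alpha\Theta_\alpha$, where the $\Theta_\alpha$ are restricted power series over $R$ tending to zero. The equations expressing $A$-linearity are linear in $\Theta$ and defined over $R$. Hence $\Theta_\alpha\in\bX_n(E)$. Since $\bX_n(E)$ is finite free and saturated among the restricted power series, the sum lies in $R'\otimes_R\bX_n(E)$. The last assertion follows by faithful flatness.
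\end{proof}

If $l$ is perfect, let $\sigma$ be the automorphism of $K=l((\pi))$ which raises the coefficients to the power $q$. Thus $\phi=\sigma^f$. Put $L(\sigma)=\sum L_i\sigma^i$.

\begin{lemma}\label{lem-conv}
Let $l$ be perfect. Then $\lambda\in\bX_K$ if and only if $\lambda L(\sigma)\in K\langle\sigma\rangle^d$.
\end{lemma}

\begin{proof}
For $j\geq1$ the variables $\bx_j$ enter the ghost components with the factor $\pi^j$. Since $v(L_i)\geq-iw$, their coefficients in $\Theta_\lambda$ tend to zero for every $\lambda$. The coefficient of $\bx_0^{(q^i)}$ in $\Theta_\lambda$ is the coefficient of $\sigma^i$ in $\lambda L(\sigma)$.
\end{proof}

Now let $l$ be algebraically closed. A symbol defines an additive map $K^h\to K$ by $\lambda(y)=\sum\lambda_j\phi^j(y)$. We put
$$\bX^+=\{\lambda\in K\{\phi\}^h\mid\lambda(L(x))\in R\text{ for all }x\in\pi R^d\}.$$

\begin{proposition}\label{prop-plus}
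Let $l$ be algebraically closed. Then $\bX\subset\bX^+\subset\pi^{-w-1}R\{\phi\}^h$. If $E$ is $\fp$-divisible, then $\bX=\bX_K\cap\bX^+$.
\end{proposition}

\begin{proof}
Let $\lambda\in\bX_K$ have degree $n$. A point $x\in E(R)$ has a canonical lift $\nabla x\in J^nE(R)$, with ghost components $\phi^j(x)$. The map $x\mapsto\Theta_\lambda(\nabla x)$ is $A$-linear and bounded. Since $W_n(l)=R/\pi^{n+1}$, the reductions of the points $\nabla x$ fill up $J^nE(l)$. Therefore $\lambda\in\bX$ if and only if $\Theta_\lambda(\nabla x)\in R$ for all $x\in E(R)$.

We claim that $\Theta_\lambda(\nabla x)=\lambda(L(x))$ for $x\in\pi R^d$. If $x\in\pi^{n+1}R^d$, the Witt coordinates of $\nabla x$ lie in $\pi R$, and we may substitute them in the definition of $\Theta_\lambda$. The general case follows, because both sides are $A$-linear and $\vp(z)^Nx\to0$. Hence $\bX\subset\bX^+$.

If $E$ is $\fp$-divisible, then $E(R)=\pi R^d+\vp(z)^NE(R)$ for every $N$. For large $N$ the map $\Theta_\lambda\circ\nabla$ is integral on the second summand. So $\bX_K\cap\bX^+\subset\bX$.

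Finally, $L(\pi^Nx)\equiv\pi^NL_0x\bmod\pi^{N+1}$ for $N\geq w+1$ and $x\in R^d$. By successive approximation, $L(\pi^{w+1}R^d)=\pi^{w+1}R^h$. So for $\lambda\in\bX^+$ the map $\pi^{w+1}\lambda$ is integral on $l^h$. As $l$ is infinite, its coefficients are integral.
\end{proof}

\section{Freeness of $\bX_\infty(E)$ as an $R\{\phi^*\}$-module}\label{sec-free}

We first work over $K$. The argument is modelled on the description of Dieudonn\'e modules by quasi-logarithms, as in \cite{Ka}.

\begin{proposition}\label{prop-rank}
The height $\rho$ is finite, and $\rho_\delta:=\dim_K(K\{\phi\}^h/\bX_K)$ is at most $\rho$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-bc} we may take $l$ algebraically closed. For $a\in A$ write $\vp(a)=\sum A_j\tau^j$, and let $\bar A_j\in\Mat_d(l)\subset\Mat_d(R)$ be the reduction of $A_j$. We let $a$ act on rows over $K\{\{\sigma\}\}$ by right multiplication by the polynomial $B_a=\sum\bar A_j\sigma^j$. Since $L\vp(a)=\theta(a)L$, the coefficient of $\sigma^n$ in $\theta(a)L(\sigma)-L(\sigma)B_a$ is
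$$\sum_{i+j=n}L_i\,(A_j-\bar A_j)^{(q^i)}.$$
The $(i,j)$-term has valuation at least $q^i\,v(A_j-\bar A_j)-iw$. The number $v(A_j-\bar A_j)$ is positive and tends to infinity with $j$. So these coefficients tend to zero.

By Lemma \ref{lem-conv}, the map $\lambda\mapsto\lambda L(\sigma)$ identifies $K\{\phi\}^h/\bX_K$ with a subspace $H$ of the quotient $K\{\{\sigma\}\}^d/K\langle\sigma\rangle^d$. We have just seen that $A$ acts on $H$ through $\theta$. In particular $z-\pi$ kills $H$. On $K\{\{\sigma\}\}^d$ the operator $z-\pi$ is bijective, because the constant term of $B_z-\pi$ is invertible. By the snake lemma, $H$ embeds $A$-linearly in the cokernel of $z-\pi$ on $K\langle\sigma\rangle^d=\oM[[\pi]][1/\pi]$.

The module $\oM_0$ is finitely generated over $l\{\sigma\}$, so a power of $z$ kills it. Hence $z-\pi$ is bijective on $\oM_0[[\pi]][1/\pi]$. With $M'=\oM/\oM_0$, the cokernel above is therefore $C[1/\pi]$, where $C=M'[[\pi]]/(z-\pi)$. Now $z$ is injective on the finitely generated $l\{\sigma\}$-module $M'$. It follows that $C$ has no $\pi$-torsion, and that $M'/zM'$ is a torsion $l\{\sigma\}$-module, hence of finite dimension over $l$. By successive approximation $C$ is finite free over $R$, with $C/\pi C=M'/zM'$.

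Let $\mathfrak P$ be the kernel of $A\otimes l\to l$. The saturated submodule $H\cap C$ reduces to a subspace of $M'/zM'$ which has dimension $\dim_KH$ and is killed by $\mathfrak P$. Since $z$ is a uniformizer at $\mathfrak P$, the ring $(A\otimes l)/\mathfrak P$ is a direct factor of $(A\otimes l)/(z)$. So the part of $M'/zM'$ killed by $\mathfrak P$ is isomorphic to $M'/\mathfrak PM'$, whose dimension is $\rho$.
\end{proof}

\begin{theorem}\label{thm-free}
The $K\{\phi\}$-module $\bX_K$ has a basis of $h$ elements whose orders add up to $\rho_\delta$. The $R\{\phi\}$-module $\bX$ is free of rank $h$.
\end{theorem}

\begin{proof}
Let $G_n\subset K^h$ be the space of coefficients of $\phi^n$ in the elements of $K\bX_n$. Then $K\phi(G_{n-1})$ is a subspace of $G_n$ of the same dimension as $G_{n-1}$. For each $n$, choose characters of order $n$ whose leading coefficients form a basis of a complement. By induction on the order, these characters form a basis of $\bX_K$. If their orders are $m_i$, then for large $n$
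\begin{equation}\label{rank-Xn}
\sum_i(n+1-m_i)=\mathrm{rank}_R\,\bX_n=(n+1)h-\rho_\delta.
\end{equation}
So there are $h$ of them and $\sum m_i=\rho_\delta$.

If $l$ is algebraically closed, then $R\{\phi\}$ is noetherian, and $\bX$ is finitely generated by Proposition \ref{prop-plus}. By Lemma \ref{lem-bc}, $\kappa(E)$ is finite and $\bX$ is finitely generated for every $R$. Hence there are a free submodule $Y\subset\bX$ of rank $h$ and an integer $N\geq0$ with $\pi^N\bX\subset Y$. If $N>0$, we lower $N$ by Seshadri's method \cite{Se}.

The ring $l\{\phi\}$ has a division algorithm which makes every left ideal principal, whether or not $l$ is perfect. By \eqref{sub-free}, the image of $Y/\pi Y\to\oX$ is free. So $Y/\pi Y$ has a basis whose first $b$ elements form a basis of the kernel of this map. By row reduction, $\mathrm{GL}_h(l\{\phi\})$ is generated by elementary matrices and constant diagonal matrices, and these lift to $\mathrm{GL}_h(R\{\phi\})$. Hence our basis lifts to a basis $\Theta_1,\dots,\Theta_h$ of $Y$. The module $\bX\cap\pi^{-1}Y$ is then free on
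$$\pi^{-1}\Theta_1,\dots,\pi^{-1}\Theta_b,\ \Theta_{b+1},\dots,\Theta_h,$$
and it contains $\pi^{N-1}\bX$. After $N$ such steps we reach $\bX$.
\end{proof}

This proves Theorem \ref{thmA}, apart from the assertion for perfect $l$, which is part of Proposition \ref{prop-basis}.

\section{Curves and the integrality of characters}\label{sec-curves}

In this section $l$ is algebraically closed. We write $[i]=\pi-\pi^{\hq^i}$.

\begin{definition}
A curve on $E$ is a column $\gamma\in R\{\{\tau\}\}^d$ such that $\vp(\zeta)\gamma=\gamma\zeta$ for all $\zeta\in k$.
\end{definition}

If $\gamma$ is a curve, so are $\vp(z)\gamma$ and $\gamma u$ for $u\in R$. For $b\in R^d$, the series $\gamma_b=-\sum_{\zeta\in k^\times}\vp(\zeta)\,b\,\zeta^{-1}$ is a curve with $D\gamma_b=b$, by Lemma \ref{lem-Ahat}. For $n\geq1$ the curve $\gamma_b\pi^{n-1}$ takes at $\pi$ a value congruent to $\pi^nb$ modulo $\pi^{n+1}$. Therefore every element of $\pi R^d$ is a convergent sum of points of the form $\gamma(\pi)$.

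For a curve $\gamma$, the series $L\gamma$ commutes with $k$. Hence
\begin{equation}\label{def-c}
L\gamma=\sum_{i\geq0}c_i(\gamma)\,\tau^{fi},\qquad c_i(\gamma)\in K^h,\qquad c_i(\gamma u)=u^{\hq^i}c_i(\gamma).
\end{equation}
The operator in the next lemma is an analogue of the Frobenius of Cartier theory \cite{Haz}. Related formulas for the coefficients of the logarithm, in terms of dual motives, appear in \cite{ANT}.

\begin{lemma}\label{lem-shift}
There is an operator $\sF$ on curves such that
$$c_i(\gamma)=\frac{c_0(\sF^i\gamma)}{([1][2]\cdots[i])^w}\qquad\text{for all }i\geq0.$$
\end{lemma}

\begin{proof}
Put $\Delta\gamma=\vp(z)\gamma-\gamma\pi$. Then $D\Delta\gamma=VD\gamma$ and $c_i(\Delta\gamma)=[i]\,c_i(\gamma)$. So $D\Delta^w\gamma=0$. If $b\tau^j$ is the lowest term of a nonzero curve, then $\zeta b=\zeta^{q^j}b$ for all $\zeta\in k$, and so $f$ divides $j$. We may therefore write $\Delta^w\gamma=(\sF\gamma)\tau^f$. As $\tau^f$ commutes with $k$, the series $\sF\gamma$ is a curve. It satisfies $c_{i-1}(\sF\gamma)=[i]^wc_i(\gamma)$, and the formula follows by induction.
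\end{proof}

\begin{theorem}\label{thm-trunc}
There are units $\varepsilon_0=1,\varepsilon_1,\dots,\varepsilon_s$ of $\hA$ with the following property. Put
$$P_\gamma=\sum_{i=0}^s\varepsilon_i\,\pi^{\hq^i}c_i(\gamma)\,\phi^i.$$
Then a symbol $\lambda$ lies in $\bX^+$ if and only if $\lambda P_\gamma\in R\{\phi\}$ for all curves $\gamma$.
\end{theorem}

\begin{proof}
Let $G_\gamma=\sum_{i\geq0}\pi^{\hq^i}c_i(\gamma)\phi^i$. Its coefficients tend to zero, and $L(\gamma(\pi t))=G_\gamma(t)$ for $t\in l$. The points $\gamma(\pi t)$ generate $\pi R^d$ topologically and $l$ is infinite. So $\lambda\in\bX^+$ if and only if every $\lambda G_\gamma$ has integral coefficients.

By Lemma \ref{lem-shift} we have $G_\gamma=\sum g_i\,c_0(\sF^i\gamma)\phi^i$, where
$$g(U)=\sum_{i\geq0}g_iU^i=\sum_{i\geq0}\frac{\pi^{\hq^i}}{([1]\cdots[i])^w}\,U^i\ \in\ k((\pi))[[U]].$$
The $g_i$ are the terms of the $w$-th Carlitz polylogarithm at $\pi$. The series $g$ is entire, and the differences $v(g_{i+1})-v(g_i)=(\hq-1)\hq^{\,i}-w$ are strictly increasing. By the theory of Newton polygons,
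$$g(U)=\pi\prod_{i\geq0}(1-\omega_iU),\qquad \omega_i\in k((\pi)),\qquad v(\omega_i)=(\hq-1)\hq^{\,i}-w.$$
By \eqref{def-s} we have $v(\omega_i)\geq0$ for $i\geq s$. So $g=g^-g^+$, where $g^-=\pi\prod_{i<s}(1-\omega_iU)$ and $g^+\in1+U\hA[[U]]$. The valuations of the $\omega_i$ are distinct, so $g^-=\sum_{i\leq s}\varepsilon_ig_iU^i$ with units $\varepsilon_i$ and $\varepsilon_0=1$. We use these units to define $P_\gamma$.

Write $g^+=\sum g_j^+U^j$ and $1/g^+=\sum g'_jU^j$. All these coefficients lie in $\hA$ and commute with $\phi$. Therefore
$$G_\gamma=\sum_{j\geq0}g_j^+\,P_{\sF^j\gamma}\,\phi^j,\qquad P_\gamma=\sum_{j\geq0}g'_j\,G_{\sF^j\gamma}\,\phi^j$$
as formal series in $\phi$. Hence all the $\lambda G_\gamma$ are integral if and only if all the $\lambda P_\gamma$ are.
\end{proof}

We shall also need estimates for the first and the last coefficient of a character.

\begin{lemma}\label{lem-ends}
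Let $\lambda=\sum\lambda_j\phi^j\in\bX_n$ and let $\gamma$ be a curve.
\begin{enumerate}
\item For all $i\geq0$ we have $v(\lambda_0c_i(\gamma))\geq-(\hq^{\,i}-1)/(\hq-1)$.
\item The constant term of $\lambda P_\gamma$ is divisible by $\pi$. If $s\geq1$, its coefficient of $\phi$ is congruent to $-\pi\lambda_0c_1(\gamma)$ modulo $\pi$.
\item If $s\geq1$, then $v(\phi^{-n}(\lambda_n)\,c_1(\gamma))\geq-s\hq$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\phi$ to $R[[t]]$ by $\phi(t)=t^\hq$. This is a lift of Frobenius, so $\gamma(t)$ has a canonical lift to $J^nE(R[[t]])$. The value of $\Theta_\lambda$ at this lift is $\sum_j\lambda_j(L\gamma)^{\phi^j}(t^{\hq^j})$, and it lies in $R[[t]]$. Apply this to the curves $\gamma,\gamma\pi,\gamma\pi^2,\dots$ and use \eqref{def-c}. For every polynomial $Q\in\hA[U]$ and every $i\geq0$ we obtain
\begin{equation}\label{test}
\sum_{j=0}^iQ(\pi^{\hq^j})\,\lambda_{i-j}\,\phi^{i-j}(c_j(\gamma))\in R.
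\end{equation}
The choice $Q=\prod_{j<i}(U-\pi^{\hq^j})$ gives (1).

The constant term of $\lambda P_\gamma$ is $\pi\lambda_0c_0(\gamma)$, which lies in $\pi R$ by (1). The coefficient of $\phi$ is $\pi\lambda_1\phi(c_0(\gamma))+\varepsilon_1\pi^\hq\lambda_0c_1(\gamma)$. The second summand lies in $\pi R$ by (1). By \eqref{test} with $i=1$ and $Q=1$, the first is congruent to $-\pi\lambda_0c_1(\gamma)$. This proves (2).

For (3), note that the coefficient of $\phi^{n+1}$ in $\lambda P_{\gamma\pi^\nu}$ is integral for all $\nu\geq0$. Hence
$$\sum_{j=1}^sQ(\pi^{\hq^j})\,\varepsilon_j\pi^{\hq^j}\lambda_{n+1-j}\,\phi^{n+1-j}(c_j(\gamma))\in R$$
for all $Q\in\hA[U]$, where $\lambda_i=0$ for $i<0$. Now take $Q=\prod_{j=2}^s(U-\pi^{\hq^j})$.
\end{proof}

\section{Orders of the generators of $\bX_\infty(E)$}\label{sec-orders}

One may think of the filtered module $\bX$ as a vector bundle on a twisted projective line over $R$. The integers $\kappa_i$ below give its splitting type on the special fibre, and some of them may be negative. This point of view is borrowed from Horrocks \cite{Ho}, but our arguments are direct.

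\begin{lemma}\label{lem-split}
Let $l$ be perfect. There are an $l\{\phi\}$-basis $\xi_1,\dots,\xi_h$ of $\oX$ and integers $\kappa_1\leq\dots\leq\kappa_h$ such that the spaces
$$F_n=\mathrm{span}_l\{\phi^j\xi_i\mid j+\kappa_i\leq n\}$$
satisfy $\oX_n\subset F_n$ for all $n$, with equality for large $n$. Moreover $\sum\kappa_i=\rho_\delta$.
\end{lemma}

\begin{proof}
Put $\Lambda_n=\{\phi^{-n}(\lambda_n)\mid\lambda\in\bX_n\}$. These $R$-modules increase with $n$. They lie in $\pi^{-w-1}R^h$ by Proposition \ref{prop-plus} and Lemma \ref{lem-bc}. So they are equal to a fixed module $\Lambda$ for large $n$. It follows that $\phi:\oX_n/\oX_{n-1}\to\oX_{n+1}/\oX_n$ is bijective for large $n$.

For $n\in\mathbb Z$, let $F_n$ be the set of $\xi\in\oX$ with $\phi^j\xi\in\oX_{n+j}$ for all large $j$. Then $\oX_n\subset F_n$, with equality for large $n$, and $\phi:F_{n-1}/F_{n-2}\to F_n/F_{n-1}$ is injective for every $n$. For $n\ll0$ the finite dimensional space $F_n$ is independent of $n$. It is then stable under $\phi$, and so it is zero by \eqref{sub-free}.

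For each $n$, lift a basis of the cokernel of $\phi:F_{n-1}/F_{n-2}\to F_n/F_{n-1}$ to $F_n$, and give these lifts the label $\kappa_i=n$. We obtain a basis $\xi_i$ of $\oX$ for which $F_n$ has the stated form. Comparing $\dim F_n=\sum(n+1-\kappa_i)$ with \eqref{rank-Xn} for large $n$, we see that there are $h$ of them and that $\sum\kappa_i=\rho_\delta$.
\end{proof}

\begin{proposition}\label{prop-basis}
Let $l$ be perfect. Then $\kappa(E)=\kappa_h$, and $\bX$ has an $R\{\phi\}$-basis contained in $\bX_{\kappa_h}$.
\end{proposition}

\begin{proof}
For $n<\kappa_h$ the space $\oX_n\subset F_n$ lies in the $l\{\phi\}$-span of $\xi_1,\dots,\xi_{h-1}$. Hence $\kappa(E)\geq\kappa_h$. For the rest we prove a more general statement by induction on $h$.

Let $Y$ be an $R\{\phi\}$-module which is the union of finite free $R$-modules $Y_n$, $n\geq n_0$, where $n_0\geq\kappa_h$ and $Y_n+\phi Y_n\subset Y_{n+1}$. Suppose that $Y/\pi Y$ is free on $\xi_1,\dots,\xi_h$ and that $Y_n/\pi Y_n$ maps isomorphically onto $F_n$ for $n\geq n_0$. For $n\leq n_0$ define $Y_{n-1}=\{y\in Y_n\mid\phi y\in Y_n\}$. We claim that $Y$ has a basis in $Y_{\kappa_h}$. For $Y=\bX$ this recursion gives back the modules $\bX_n$, so the claim implies the proposition.

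Suppose that $\kappa_h<n\leq n_0$ and that $Y_n$, $Y_{n+1}$ reduce to $F_n$, $F_{n+1}$. Then $Y_{n+1}/Y_n$ is free, and $\phi:Y_n\to Y_{n+1}/Y_n$ is surjective because it is so modulo $\pi$. Its kernel $Y_{n-1}$ is therefore a direct summand of $Y_n$. It reduces to the kernel of $\phi:F_n\to F_{n+1}/F_n$, which is $F_{n-1}$. By descending induction, $Y_n/\pi Y_n=F_n$ for all $n\geq\kappa_h$.

Choose $\Theta\in Y_{\kappa_h}$ lifting $\xi_h$. The elements $\phi^j\Theta$ are linearly independent modulo $\pi$. So $R\{\phi\}\Theta$ is free, and $Y'=Y/R\{\phi\}\Theta$ is the union of the finite free modules
$$Y'_n=Y_n\Big/\sum_{j\leq n-\kappa_h}R\,\phi^j\Theta\qquad(n\geq\kappa_h).$$
If $h=1$, then $Y'=0$. Otherwise $Y'$ satisfies the hypotheses for $\xi_1,\dots,\xi_{h-1}$ with $n_0=\kappa_h$, and so it has a basis in $Y'_{\kappa_{h-1}}\subset Y'_{\kappa_h}$. Lifting this basis to $Y_{\kappa_h}$ and adding $\Theta$ proves the claim.
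\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{lem-bc} we may take $l$ algebraically closed. By Lemma \ref{lem-split} and Propositions \ref{prop-rank} and \ref{prop-basis},
\begin{equation}\label{kappa-sum}
\kappa(E)\leq\rho-(\kappa_1+\dots+\kappa_{h-1}).
\end{equation}

Let $\xi\in\oX$ be the class of $\lambda\in\bX$. We define $\mathrm{wt}(\xi)$ as the largest degree of the polynomials $\lambda P_\gamma\bmod\pi$, where $\gamma$ runs over all curves. If these polynomials all vanish, then $\pi^{-1}\lambda\in\bX_K\cap\bX^+=\bX$ by Theorem \ref{thm-trunc} and Proposition \ref{prop-plus}, and so $\xi=0$. Together with Lemma \ref{lem-ends}(2) this gives
\begin{equation}\label{wt}
1\leq\mathrm{wt}(\xi)\leq n+s,\qquad\mathrm{wt}(\phi\xi)=\mathrm{wt}(\xi)+1\qquad\text{for }0\neq\xi\in\oX_n.
\end{equation}
For large $j$ we have $\phi^j\xi_i\in\oX_{\kappa_i+j}$. Hence $1\leq\mathrm{wt}(\xi_i)\leq\kappa_i+s$, that is, $\kappa_i\geq1-s$. With \eqref{kappa-sum} this proves (1).

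Now let $h\geq2$, $s\geq2$ and $\hq\geq4$. Let $Z_j$ be the subspace of $\oX$ on which $\mathrm{wt}\leq j$, so that $Z_0=0$. By \eqref{wt}, elements of $Z_j$ which are linearly independent modulo $Z_{j-1}$ are independent over $l\{\phi\}$. In particular $b=\dim_lZ_1$ is finite. We claim that for large $n$
\begin{equation}\label{codim}
Z_{n+s-1}\cap F_n\text{ has codimension at most $h-b$ in }F_n.
\end{equation}

Lift a basis of $Z_1$ to $\lambda^{(1)},\dots,\lambda^{(b)}\in\bX$, and let $W\subset K^h$ be the $K$-span of their constant terms. Call an $R$-linear combination $\lambda$ of the $\lambda^{(i)}$ \emph{reduced} if one of its $b$ coefficients is a unit. Such a $\lambda$ has a class of weight $1$. By Lemma \ref{lem-ends}(2) there is then a curve $\gamma$ with $v(\lambda_0c_1(\gamma))=-1$. In particular $\lambda_0\neq0$, and so $\dim_KW=b$.

Recall the lattice $\Lambda$ from the proof of Lemma \ref{lem-split}. It has rank $h$, and $\Lambda\cap W$ is a saturated submodule of rank $b$. Let $0\neq\eta\in\Lambda\cap W$, and write $\eta=\pi^{-N}\lambda_0$ with $\lambda$ reduced. Lemma \ref{lem-ends}(3), applied to the curve just found, gives $N\leq s\hq-1$. By Lemma \ref{lem-ends}(1), every curve $\gamma$ then satisfies
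$$v\big(\pi^{\hq^s}\eta\,c_s(\gamma)\big)\ \geq\ \hq^{\,s}-\frac{\hq^{\,s}-1}{\hq-1}-s\hq+1\ >\ \tfrac23\,\hq^{\,s}-s\hq\ >\ 0.$$
For $\mu\in\bX_n$ with $\phi^{-n}(\mu_n)=\eta$, the coefficient of $\phi^{n+s}$ in $\mu P_\gamma$ is $\varepsilon_s\phi^n(\pi^{\hq^s}\eta\,c_s(\gamma))$. It vanishes modulo $\pi$. Hence all $\mu\in\bX_n$ with $\phi^{-n}(\mu_n)\in W$ reduce into $Z_{n+s-1}$. For large $n$ they form a saturated submodule of corank $h-b$ in $\bX_n$. This proves \eqref{codim}.

Let $\oX'$ be the $l\{\phi\}$-span of $\xi_1,\dots,\xi_{h-1}$. Each quotient $(Z_j\cap\oX')/(Z_{j-1}\cap\oX')$ has dimension at most $h-1$, and $Z_1\cap\oX'$ has dimension at most $b$. With \eqref{codim} we get
$$\sum_{i<h}(n+1-\kappa_i)-(h-b)\ \leq\ \dim(Z_{n+s-1}\cap\oX')\ \leq\ b+(n+s-2)(h-1).$$
Thus $-(\kappa_1+\dots+\kappa_{h-1})\leq1+(h-1)(s-2)$, and (2) follows from \eqref{kappa-sum}.
\end{proof}

\section{Optimality of the bounds}\label{sec-ex}

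In this section $A=\FF_q[z]$ and $\fp=(z)$, so $\hq=q$. By Lemma \ref{lem-bc} it is enough to construct examples over $R=\FF_q[[\pi]]$. Then $K\{\phi\}$ is a commutative polynomial ring, which we write as $K[T]$.

Choose any $K$-basis $\ell_0,\dots,\ell_{h-1}$ of the logarithms, and write symbols as $\lambda=\sum_j\lambda^{(j)}(T)\ell_j$. For a coordinate $x$ of $E$, let $\ell(x,i)$ denote the coefficient of $x^{q^i}$ in $\ell$. For $\nu\geq0$ put
$$\lambda_{x,\nu}=\sum_j\lambda^{(j)}(T)\sum_{i\geq0}\pi^{\nu q^i}\ell_j(x,i)\,T^i.$$
We use three facts.
\begin{enumerate}
\item[(a)] We have $\lambda\in\bX_K$ if and only if every $\lambda_{x,0}$ converges on the closed unit disc. This is Lemma \ref{lem-conv}.
\item[(b)] Let $\bX^+$ now be the set of $\lambda$ for which all $\lambda_{x,\nu}$ with $\nu\geq1$ have integral coefficients. If $E$ is $\fp$-divisible, then $\bX=\bX_K\cap\bX^+$. This follows from Proposition \ref{prop-plus} over $\overline\FF_q[[\pi]]$, where it suffices to test on the points with a single nonzero coordinate $\pi^\nu t$, $t\in\overline\FF_q$.
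\item[(c)] Let $G\in K[[T]]$ have radius of convergence $|\pi|^\alpha$ with $\alpha>0$. If $0\neq\chi\in K[T]$ and $\chi G$ converges on the closed unit disc, then $\chi$ has a root of valuation $\alpha$. Indeed $G$ is then meromorphic on that disc, and its radius of convergence is the absolute value of its nearest pole.
\end{enumerate}

\subsection{A family of abelian modules}
Let $q\geq4$, $s\geq1$ and $r\geq h\geq2$. Choose $m$ with $1\leq m\leq\min(h-1,r-h+1)$, and put
$$n=r-h+1-m,\qquad a=(q-1)q^{s-1},\qquad N_i=q^i-1-ia,\qquad e=1-N_s.$$
We have $N_0=0$ and $N_{i+1}-N_i=(q-1)q^i-a$. So the sequence $N_i$ decreases to its minimum, attains it exactly at $i=s-1$ and $i=s$, and then increases. Hence $e\geq1$ and
\begin{equation}\label{N-ineq}
N_i-N_\nu\geq1-e\qquad(0\leq\nu\leq i).
\end{equation}
Put $b_j=1$ for $1\leq j\leq m$ and $b_j=q-1$ for $m<j\leq h-1$, except that $b_1=2$ if $n=0$.

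For an $\FF_q$-linear function $x$ on $E$ write $\sZ x=x\circ\vp(z)-\pi x$. To define $E$ it is enough to give $\sZ$ on the coordinates. As coordinates we take
$$x_j,\ \sZ x_j,\ \dots,\ \sZ^{b_j-1}x_j=:\hat x_j\quad(1\leq j\leq h-1),\qquad y_j,\ \sZ y_j,\ \dots,\ \sZ^{a-1}y_j=:\hat y_j\quad(1\leq j\leq m),$$
and one more coordinate $\hat x_0$ if $n\geq1$. We set
\begin{equation}\label{relations}
\begin{aligned}
\sZ\hat y_j&=\hat x_j+y_j^q&&(1\leq j\leq m),\\
\sZ\hat x_j&=x_j^q+\pi^ey_{j+1}^q&&(1\leq j<m),\\
\sZ\hat x_j&=x_{j+1}^q&&(m\leq j<h-1),\\
\sZ\hat x_{h-1}&=x_m^q,\\
\sZ\hat x_0&=\hat x_0^{q^n}+\pi^{e-1}y_1^q&&(\text{if }n\geq1).
\end{aligned}
\end{equation}
For $r=h=2$ this is the module \eqref{small-ex}.

The motive of $E$ is the $R[z]\{\tau\}$-module with generators $x_j$, $y_j$ and, if $n\geq1$, $\hat x_0$, subject to \eqref{relations}. These relations can be solved successively for the $y_j^q$, the $x_j^q$ and $\hat x_0^{q^n}$. So the motive is free over $R[z]$ on the $x_j$, the $y_j$ and the $\hat x_0^{q^i}$ with $0\leq i<n$. Hence $E$ is abelian of rank $(h-1)+m+n=r$.

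The matrix $V$ is the linear part of $\sZ$, and $V^{a+1}=0$. The linear forms killed by $V$ have the basis $\hat x_1,\dots,\hat x_{h-1}$ together with $\hat x_0$ if $n\geq1$, or with $\hat y_1-x_1$ if $n=0$. So $d-\mathrm{rank}(V)=h$. For $j\geq1$ let $\ell_j$ be the logarithm with linear part $\pi^{-1}\hat x_j$. Let $\ell_0$ be the logarithm with linear part $\hat x_0$ if $n\geq1$, and $\pi^{e-1}(\hat y_1-x_1)$ if $n=0$. Put $Y=\bigoplus_jR[T]\ell_j$.

\begin{lemma}\label{lem-chain}
There are $Q_1,\dots,Q_{h-1}\in\FF_q[T]$, with $\deg Q_j=s$ for $j\leq m$ and $\deg Q_j=1$ for $j>m$, such that the following holds for $\lambda\in Y$. A bar denotes reduction modulo $\pi$.
\begin{enumerate}
\item We have $\lambda\in\pi\bX^+$ if and only if $\bar\lambda^{(j)}=-Q_j\,\bar\lambda^{(j-1)}$ for $1\leq j\leq h-1$.
\item If $\lambda\in\bX_K$, then $T^{n+1}$ divides $\bar\lambda^{(0)}$.
\end{enumerate}
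\end{lemma}

\begin{proof}
Let $\ell$ be one of $\ell_0,\dots,\ell_{h-1}$. We call $\pi^{q^i}\ell(x,i)$ a \emph{normalized coefficient}. Let $\alpha_j(i)$ and $\beta_j(i)$ be the normalized coefficients of $\hat x_j$ and $\hat y_j$, with $\beta_j=0$ for $j>m$ and $\alpha_0=0$ if $n=0$. Let $j^-$ be the index for which $x_j^q$ occurs in $\sZ\hat x_{j^-}$. Put $\epsilon_1=\pi^{e-1}$ and $\epsilon_j=\pi^e$ for $j\geq2$.

We have $\sZ(x^{q^i})=(\sZ x)^{q^i}-[i]x^{q^i}$. Comparing coefficients in $\sZ\ell=0$ gives, for $i\geq1$,
\begin{align}
\beta_j(i)&=\frac{\pi^{q^i-q^{i-1}}}{[i]^a}\Big(\beta_j(i-1)+\epsilon_j^{q^{i-1}}\alpha_{j-1}(i-1)\Big)&&(1\leq j\leq m),\label{rec-b}\\
\alpha_j(i)&=\frac{\pi^{q^i-q^{i-1}}}{[i]^{b_j}}\,\alpha_{j^-}(i-1)+\frac{\beta_j(i)}{[i]}&&(1\leq j\leq h-1).\label{rec-a}
\end{align}
The normalized coefficient of a coordinate without a hat is a positive power of $[i]$ times either $\beta_j(i)$ or the first summand in \eqref{rec-a}. The coordinate $\hat x_0$ occurs only in $\ell_0$, where
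\begin{equation}\label{x0}
\ell_0(\hat x_0,i)=\big([n][2n]\cdots[i]\big)^{-1}\ \text{ if }n\mid i,\qquad \ell_0(\hat x_0,i)=0\ \text{ otherwise}.
\end{equation}
In particular $v(\alpha_0(i))\geq q^i-i\geq1$.

We show by induction on $i$ that $\alpha_j(i)\in R$ and $\beta_j(i)\in\pi R$. This is clear for $i=0$. For $i\geq1$, iterating \eqref{rec-b} writes $\beta_j(i)$ as the sum of a term of valuation $N_i+v(\beta_j(0))$ and of terms of valuation
$$N_i-N_\nu+q^\nu v(\epsilon_j)+v(\alpha_{j-1}(\nu))\qquad(0\leq\nu<i).$$
Consider a term with $\nu\geq1$. If $j\geq2$, its valuation is at least $1-e+qe\geq2$ by \eqref{N-ineq}. If $j=1$, its valuation is at least
\begin{equation}\label{j1}
N_i-N_\nu+(e-1)+q^\nu-\nu=N_i+e+\nu(a-1)>N_i+e\geq1.
\end{equation}
The two terms coming from $\beta_j(0)$ and $\alpha_{j-1}(0)$ vanish unless $\ell=\ell_{j-1}$. In that case exactly one of them is nonzero, and its valuation is $N_i+e$. Therefore $\beta_j(i)/[i]$ is integral. For $j\leq m$ it is a unit exactly when $\ell=\ell_{j-1}$ and $i\in\{s-1,s\}$.

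The factor $\pi^{q^i-q^{i-1}}/[i]^{b_j}$ in \eqref{rec-a} is integral, which completes the induction. Since $b_j\leq2<q-1$ for $j\leq m$, this factor is a unit exactly when $i=1$ and $j>m$, and then $j^-=j-1$.

Thus all normalized coefficients are integral, and only the $\alpha_j(i)$ with $j\geq1$ can be units. For $j\geq1$ the polynomial $\sum_i\bar\alpha_j(i)T^i$ is $1$ if $\ell=\ell_j$. It is a polynomial $Q_j$ of the stated degree if $\ell=\ell_{j-1}$, and it is zero otherwise. So for $\lambda\in Y$ all the series $\lambda_{x,\nu}$ with $\nu\geq1$ are integral. They vanish modulo $\pi$, except that $\lambda_{\hat x_j,1}$ reduces to $\bar\lambda^{(j)}+Q_j\bar\lambda^{(j-1)}$ for $1\leq j\leq h-1$. This proves (1).

For (2) we may assume $\lambda^{(0)}\neq0$. The coordinate $\hat y_1$ occurs only in $\ell_0$. There $v(\beta_1(i))=N_i+e$ for $i\geq1$ by \eqref{j1}, which means that $v(\ell_0(\hat y_1,i))=e-1-ia$. By (a) and (c), $\lambda^{(0)}$ has a root of valuation $a$. If $n\geq1$, then \eqref{x0} gives in the same way a root of valuation $1/n$, and its minimal polynomial over $K$ has degree at least $n$. Since $a>1$, the polynomial $\lambda^{(0)}$ has at least $n+1$ roots of positive valuation, counted with multiplicity. This proves (2).
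\end{proof}

\begin{theorem}\label{thm-lower}
The module $E$ defined by \eqref{relations} satisfies $\kappa(E)\geq r+1+m(s-2)$.
\end{theorem}

\begin{proof}
We first show that $\bX\not\subset Y$. By Lemma \ref{lem-chain}(1) there is a $\lambda\in Y\cap\pi\bX^+$ with $\lambda^{(0)}=1$. By Proposition \ref{prop-rank} some $\chi\in R[T]$ with $\bar\chi\neq0$ kills $K[T]^h/\bX_K$. Then $\pi^{-1}\chi\lambda$ lies in $\bX_K\cap\bX^+=\bX$ but not in $Y$.

Hence every generating set of $\bX$ contains an element $\mu\notin Y$. Choose $N\geq1$ such that $\lambda=\pi^N\mu$ lies in $Y$ but not in $\pi Y$. Then $\lambda\in\bX_K\cap\pi\bX^+$. By Lemma \ref{lem-chain}, $\bar\lambda^{(0)}$ is a nonzero multiple of $T^{n+1}$, and $\bar\lambda^{(h-1)}=\pm Q_1\cdots Q_{h-1}\bar\lambda^{(0)}$. So the order of $\mu$ is at least
\[(n+1)+ms+(h-1-m)=r+1+m(s-2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
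The upper bounds are those of Theorem \ref{thmB}. For the lower bound in (1), take the product of the Drinfeld module $\pi+\tau^{r-h+1}$ with $h-1$ Carlitz modules. It has rank $r$ and $V=0$. The logarithm of the first factor is given by \eqref{x0} with $n=r-h+1$. By (a) and (c), every character involving this logarithm has order at least $r-h+1$. Since $\bX$ has rank $h$, one of its generators must involve it.

If $s\geq1$, then $w\geq a+1$ by \eqref{def-s}, so the modules \eqref{relations} satisfy $V^w=0$. Theorem \ref{thm-lower} with $m=1$ gives (2), and with $m=\min(h-1,r-h+1)$ it gives (3).
\end{proof}

\subsection{Two remarks}

\begin{remark}\label{rem-gap}
The bound $r-h+1$ is deduced in \cite{PS1} from Theorem 7.4 of that paper. This theorem implies that $\phi^*:\bX_n/\bX_{n-1}\to\bX_{n+1}/\bX_n$ is bijective over $R$ for $n\geq r-h+1$. For the module \eqref{small-ex} that would give $\kappa(E)\leq1$, contrary to Theorem \ref{thm-lower}. The proof in \cite{PS1} rests on the integral bijectivity of the lateral Frobenius on graded pieces \cite[Theorem 5.3]{PS1}, which is asserted there by analogy with Drinfeld modules. For Drinfeld modules $V=0$, so $s=0$ and the difficulty does not arise.
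\end{remark}

\begin{remark}\label{rem-nondiv}
Theorem \ref{thmB} needs $\fp$-divisibility. Let $n\geq1$, and let $E$ have coordinates $x,y$ with $\sZ x=0$ and $\sZ y=x^{q^n}$. Then $V=0$, $h=2$ and $\rho=0$. The logarithms have the basis $\ell_0=x$, $\ell_1=y+x^{q^n}/[n]$. The symbol $\ell_1-[n]^{-1}T^n\ell_0$ lies in $\bX$, because the $n$-th ghost component of $x$ is congruent to $x^{q^n}$ modulo $\pi$. For any $\lambda\in\bX$, the polynomial $\lambda_{x,0}=\lambda^{(0)}+T^n\lambda^{(1)}/[n]$ is integral, since its coefficients are coefficients of $\Theta_\lambda$. If $\lambda$ has order less than $n$, this forces $\pi\mid\lambda^{(1)}$. Hence $\kappa(E)\geq n$.
\end{remark}

\end{document}
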